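\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{\textbf{Efficient House Allocation with Many Objects:\\ The Growth Rate of Reachable Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When objects outnumber agents, Pareto efficient matchings may disagree about which objects are used. Let $f(m)$ be the largest number of distinct sets of objects they can use in a market with $m$ agents. Earlier work placed $f(m)$ between $2^{m-o(m)}$ and $4^{m-o(m)}$. We prove that $f(m)\le 2^{m-1}$. This determines the exponential growth rate, and it matches the known lower bound up to a factor of order $\sqrt m$. The result rests on an exact bound: the efficient matchings of all coalitions of agents, taken together, use at most $2^m$ distinct sets. We also find the exact maximum for markets with prescribed numbers of identical agents, provided one group contains at least half of the agents.
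\end{abstract}

\section{Introduction}

An assignment of indivisible objects answers two questions: which objects are used, and who receives them. The first question matters whenever supply exceeds demand. A housing authority needs to know which units will stand empty, and a school district needs to know how many seats each school will fill. Pareto efficiency alone does not settle the matter. If two agents compete for one object, the loser moves down her list, and the object she ends up using depends on which of the two she is.

Call a set of objects \emph{reachable} if it is the set used by some Pareto efficient matching.\footnote{\citet{AKM} call such sets \emph{exactly reachable}. We follow the shorter usage of \citet{Gerbner}.} Every efficient matching is the outcome of a serial dictatorship, so a market with $m$ agents has at most $m!$ reachable sets, however many objects there are. Many orders of the agents, however, lead to the same set. How many different sets can there be?

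Let $f(m)$ denote the maximum over all preference profiles. The problem of determining $f(m)$ was raised by \citet{HJK}, who proved that $\binom{m}{\lfloor m/2\rfloor}\le f(m)\le\binom{m^2}{m}$. \citet{AKM} lowered the upper bound to $\binom{m(\ln m+1)}{m}$. \citet{Gerbner} obtained the first single-exponential bound, $\binom{2m-1}{m}$, and refined it for large $m$ to $\binom{2m-\ell+4}{m}$, where $\ell$ is the largest integer with $\ell^\ell\le m$. To our knowledge these are the best bounds to date. They leave the base of the exponential anywhere between $2$ and $4$.

We show that the base is $2$. Specifically,
\[
\binom{m}{\lfloor m/2\rfloor}\le f(m)\le 2^{m-1}\qquad\text{for every } m\ge1 .
\]
The two sides differ by a factor asymptotic to $\sqrt{\pi m/8}$. We do not remove this last factor, so the exact value of $f(m)$ remains open.

The reason for the bound is that a missing object is always revealed by the agent who would have taken it. Suppose a serial dictatorship uses the set $S$, and let $T$ be a set that does not contain $S$. Ask every agent to point to her favorite object outside $T$. Then some agent points to precisely the object she received in the serial dictatorship. We turn this observation into a polynomial that has degree at most one in each agent's pointer and that detects whether $T$ contains $S$. The polynomials of different reachable sets are linearly independent, and they lie in a space of dimension $2^m$.

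The argument yields more than a bound on $f(m)$, and our second contribution is an exact inequality. Let any coalition of agents enter the market, and collect the sets reached by all coalitions. The number of sets collected never exceeds the number of coalitions. Equality holds when no two agents have the same first choice, since each coalition then reaches one set of its own. Competition can allow a single coalition to reach exponentially many sets, but it cannot raise the total. The same inequality holds for every family of coalitions closed under taking subsets. It also has a sharper form when some agents have identical preferences.

Our work is connected to three lines of research. The first is the enumeration problem itself. It arose in geometric pattern matching, where $f(m)$ is used to bound the number of optimal matchings between two point sets as one of them is translated \citep{HJK,BenAvraham}. \citet{AKM} showed that at most $m(\ln m+1)$ objects belong to some reachable set. \citet{Gerbner} observed that no $m+1$ reachable sets are disjointly representable, and applied a theorem of \citet{FranklPach} together with set-pair inequalities. Those arguments regard a reachable set as an unstructured collection of $m$ objects. We keep track of which agent takes each object and which agent points to it, and this is the source of the improvement from $4$ to $2$.

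The second is the linear algebra method in extremal set theory, from which we borrow the standard criterion that a triangular evaluation matrix forces linear independence. Products of linear factors like ours appear in the bound of \citet{Blokhuis} on the Sperner capacity of the cyclic triangle. Once our Lemma~\ref{lem:pointer} is known, the case of Theorem~\ref{thm:dimension} in which all coalitions are allowed can also be deduced from the partite set-pair theorem of \citet{Alon}. We give a direct proof, which covers restricted families of coalitions as well.

The third concerns computation. It is NP-complete to decide whether an object belongs to some reachable set, and \#P-complete to count the reachable sets \citep{HJK,AKM}. Computing the assignment probabilities of random serial dictatorship is also \#P-hard \citep{ABB,SabanSethuraman}. Our bounds give algorithms for the first two problems that run in time $2^m$, and for the third in time $3^m$, up to polynomial factors.

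Section~\ref{sec:example} illustrates the argument with two agents, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:dimension} proves the bound for coalitions. Section~\ref{sec:growth} derives the growth rate of $f(m)$ and the algorithms. Section~\ref{sec:discussion} considers extensions and the remaining gap.

\section{Example}\label{sec:example}

Consider two agents and four objects, with preferences
\[
\text{agent }1:\ a\succ b\succ d\succ c,\qquad\qquad
\text{agent }2:\ a\succ c\succ d\succ b .
\]
The empty coalition reaches $\emptyset$. Either agent on her own reaches $\{a\}$. Together they reach $\{a,b\}$ if agent 2 chooses first, and $\{a,c\}$ if agent 1 does. There are four coalitions and four sets. Yet the sets do not correspond to the coalitions in the obvious way, since two coalitions share one set and another coalition has two.

To see why there could not have been a fifth set, write $(a,b,c,d)=(1,2,3,4)$. Give each set $T$ the coordinates $(t_1,t_2)$, where $t_i$ is agent $i$'s favorite object outside $T$. For each reachable set, fix one way of reaching it, and multiply together a factor $t_i-o$ for each agent $i$ who takes an object $o$. The table evaluates the resulting polynomials at the four sets.

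\begin{center}
\begin{tabular}{ll|cccc}
 & & $\emptyset$ & $\{a\}$ & $\{a,b\}$ & $\{a,c\}$\\
Set & Polynomial & $(1,1)$ & $(2,3)$ & $(4,3)$ & $(2,4)$\\ \hline
$\emptyset$ & $1$ & 1&1&1&1\\
$\{a\}$ & $t_1-1$ & 0&1&3&1\\
$\{a,b\}$ & $(t_2-1)(t_1-2)$ & 0&0&4&0\\
$\{a,c\}$ & $(t_1-1)(t_2-3)$ & 0&0&0&1
\end{tabular}
\end{center}

An entry is nonzero exactly when the row's set is contained in the column's set. The table is therefore triangular, and the polynomials are linearly independent. Since each agent chooses at most once, every such polynomial is a combination of $1$, $t_1$, $t_2$ and $t_1t_2$. There is room for only four of them. We show below that the same pattern holds in every market.

\section{Model}\label{sec:model}

There is a set $I$ of $m\ge1$ agents and a finite set $O$ of objects with $|O|>m$. Each agent has a strict ranking of all the objects.\footnote{Only the first $m$ entries of each ranking affect the efficient matchings, so nothing changes if $O$ is infinite, as in \citet{Gerbner}. Unacceptable objects are treated in Section~\ref{sec:capacities}.} A \textbf{matching} for a coalition $R\subseteq I$ is an injection $\mu:R\to O$, and it \textbf{uses} the set $\mu(R)$. It is \textbf{Pareto efficient} if no matching for $R$ makes some member of $R$ better off and none worse off. It is \textbf{non-wasteful} if no member of $R$ prefers an unused object to her own. In a \textbf{serial dictatorship} for $R$, the members of $R$ move in a given order, and each takes her favorite object among those not yet taken.

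\begin{definition}
A set $S\subseteq O$ is \textbf{reachable} for $R$ if some Pareto efficient matching for $R$ uses $S$. We write $\F(R)$ for the family of these sets, and $f(m)$ for the maximum of $|\F(I)|$ over all markets with $m$ agents.
\end{definition}

The following equivalence is known.

\begin{lemma}[\citealp{AKM}, Lemma 7]\label{lem:equiv}
A set is reachable for $R$ if and only if it is used by a non-wasteful matching for $R$, and if and only if it is used by a serial dictatorship for $R$.
\end{lemma}

\begin{proof}
For completeness, a proof is given in Appendix~\ref{app:equiv}.
\end{proof}

We allow for agents with identical preferences. Partition $I$ into $r$ \textbf{types}, of sizes $m_1\ge\dots\ge m_r\ge1$, so that agents of the same type have the same ranking. Different types may also share a ranking. In particular, any market can be described with $r=m$ types of size one.

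The \textbf{composition} of a coalition is the vector $d=(d_1,\dots,d_r)$ that counts its members of each type. The family $\F(R)$ depends only on the composition $d$ of $R$, and we also denote it by $\F(d)$. A set $\Delta$ of compositions is \textbf{downward closed} if $c\in\Delta$ whenever $d\in\Delta$ and $c$ is an integer vector with $0\le c\le d$.

For $T\subseteq O$ with $|T|\le m$, let $e_j(T)$ be type $j$'s favorite object outside $T$. We call $e(T):=(e_1(T),\dots,e_r(T))$ the vector of \textbf{pointers} at $T$. A serial dictatorship in which the successive movers have types $j_1,\dots,j_k$ then selects the objects
\begin{equation}\label{eq:sd}
o_s=e_{j_s}(\{o_1,\dots,o_{s-1}\}),\qquad s=1,\dots,k .
\end{equation}

\section{A Dimension Bound for Reachable Sets}\label{sec:dimension}

Our first result bounds the number of sets reached by a whole family of coalitions.

\begin{theorem}\label{thm:dimension}
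For every market and every downward closed set $\Delta$ of compositions,
\[
\Big|\bigcup_{d\in\Delta}\F(d)\Big|\le|\Delta| .
\]
Equality holds if the sets formed by the $m_j$ favorite objects of each type $j$ are pairwise disjoint.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:dimension}.
\end{proof}

The theorem cannot be proved one coalition at a time, because a single family $\F(d)$ may be exponentially large. The proof instead compares the sets reached by different coalitions, and the comparison is made through their pointers. The next lemma is the only place where the rules of serial dictatorship enter.

\begin{lemma}\label{lem:pointer}
Suppose a serial dictatorship with movers of types $j_1,\dots,j_k$ selects $o_1,\dots,o_k$. Let $S=\{o_1,\dots,o_k\}$, and let $T\subseteq O$ satisfy $|T|\le m$.
\begin{enumerate}
\item[(a)] If $S\subseteq T$, then $e_{j_s}(T)\neq o_s$ for every $s$.
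\item[(b)] If $S\not\subseteq T$, then there is an $s$ such that $e_{j_s}(T)=o_s$ and type $j_s$ strictly prefers $e_{j_s}(T)$ to $e_{j_s}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $o_s\in T$ and $e_{j_s}(T)\notin T$. For part (b), let $s$ be the smallest index with $o_s\notin T$. By \eqref{eq:sd}, every object that type $j_s$ prefers to $o_s$ is among $o_1,\dots,o_{s-1}$. By the choice of $s$, these objects lie in $T$. Hence $e_{j_s}(T)=o_s$. Moreover, $S$ contains $o_s$ and every object that type $j_s$ prefers to it. So type $j_s$ ranks $e_{j_s}(S)$ strictly below $o_s$.
\end{proof}

From now on, identify the objects with distinct real numbers. Attach to the serial dictatorship in Lemma~\ref{lem:pointer} the polynomial
\begin{equation}\label{eq:p}
p_S(t_1,\dots,t_r):=\prod_{s=1}^k\,(t_{j_s}-o_s).
\end{equation}
The lemma says that
\begin{equation}\label{eq:detect}
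p_S(e(T))\neq0\quad\Longleftrightarrow\quad S\subseteq T .
\end{equation}
As in the example, this makes the polynomials of distinct sets linearly independent. The degree of $p_S$ in $t_j$ is the number of movers of type $j$, so only the monomials indexed by $\Delta$ can occur. The number of objects affects the coefficients of these polynomials, but not the dimension of the space that contains them.

Treating each agent as a separate type gives two exact extremal values.

\begin{corollary}\label{cor:coalitions}
Over all markets with $m$ agents, the maximum of $\big|\bigcup_{R\subseteq I}\F(R)\big|$ is $2^m$. For $0\le k\le m$, the maximum of $\big|\bigcup_{|R|\le k}\F(R)\big|$ is $\sum_{i=0}^k\binom mi$.
\end{corollary}

\section{The Growth Rate of Reachable Sets}\label{sec:growth}

We now return to the sets reached when every agent is present. Corollary~\ref{cor:coalitions} already gives $f(m)\le2^m$. More can be said because these sets all have the same size, so that none contains another. We may then discard one type's variable altogether, and instead sort the sets by how far down her list that type points. The last assertion of Lemma~\ref{lem:pointer}(b) ensures that the evaluation matrix remains triangular. It is best to discard the largest type.

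Let $f(m_1,\dots,m_r)$ be the maximum of $|\F(I)|$ over markets with types of sizes $m_1\ge\dots\ge m_r$. Let $N(m_1,\dots,m_r)$ be the largest coefficient of $\prod_{j=1}^r(1+x+\dots+x^{m_j})$.

\begin{theorem}[Growth rate]\label{thm:growth}
(a) For all type sizes,
\[
\frac1{3\sqrt r}\prod_{j=2}^r(m_j+1)\ \le\ N(m_1,\dots,m_r)\ \le\ f(m_1,\dots,m_r)\ \le\ \prod_{j=2}^r(m_j+1).
\]
(b) If $m_1\ge m/2$, then $f(m_1,\dots,m_r)=\prod_{j=2}^r(m_j+1)$.

\noindent (c) For every $m\ge1$, $\binom m{\lfloor m/2\rfloor}\le f(m)\le2^{m-1}$. In particular, $f(m)^{1/m}\to2$ as $m\to\infty$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:growth}.
\end{proof}

The lower bounds use the construction of \citet{HJK}, adapted to types. All agents first compete for a common block of objects, and those who miss out turn to objects that only their own type wants. The set used then records how many agents of each type missed out. Theorem~\ref{thm:growth} says that no pattern of competition, however many stages it has, improves on this single stage by more than a factor $3\sqrt r$. When one type includes half of the agents, no pattern improves on it at all.

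The bounds also have a computational use. The past of a serial dictatorship affects its future only through the agents who have moved and the objects they have taken. Our theorems show that this state takes few values.

\begin{proposition}\label{prop:algorithms}
Given the first $m$ entries of each ranking:
\begin{enumerate}
\item[(a)] The family $\F(I)$ can be listed in time $2^m m^{O(1)}$.
\item[(b)] The assignment probabilities of random serial dictatorship, in which the order of the agents is uniformly random, can be computed exactly in time $3^m m^{O(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:algorithms}.
\end{proof}

Part (a) is optimal up to the polynomial factor, since the list can have $\binom m{\lfloor m/2\rfloor}$ entries. It also lets us count the reachable sets, or decide whether some efficient matching uses a prescribed collection of objects, within the same time.

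\section{Discussion}\label{sec:discussion}

The model has unit capacities, complete rankings and strict preferences. The first two assumptions can be dropped, while the third cannot. We explain these points and then turn to the gap that remains.

\subsection{Capacities and Outside Options}\label{sec:capacities}

Suppose $m$ students have strict preferences over schools with arbitrary capacities. Represent being unassigned as a further school with $m+1$ seats. Call a matching non-wasteful if no student prefers a school with a vacant seat to her own school.

Number the seats of each school, and let every student rank seats first by school and then by number. Given a non-wasteful matching, place each school's students in its lowest-numbered seats. The resulting matching of students to seats is non-wasteful in the sense of Section~\ref{sec:model}, and the seats it uses determine the enrollment of every school. By Lemma~\ref{lem:equiv} and Theorem~\ref{thm:growth}, non-wasteful matchings therefore produce at most $2^{m-1}$ different enrollment vectors. With $r$ types of students the bound is $\prod_{j\ge2}(m_j+1)$, whatever the number of schools. This covers the outcomes of deferred acceptance and of top trading cycles under all possible priority orders at once.

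\subsection{Indifferences}

With weak preferences there is no bound in terms of $m$. A single agent who is indifferent among $n$ favorite objects already generates $n$ reachable sets. Our argument breaks down because her pointer is no longer a single object.

\subsection{The Remaining Factor}

We expect that $f(m)=\binom m{\lfloor m/2\rfloor}$, and more generally that $f(m_1,\dots,m_r)=N(m_1,\dots,m_r)$. We have proved this only when $m_1\ge m/2$.

The conjectured value is the one in Sperner's theorem, and $\F(I)$ is an antichain in a family of at most $2^m$ sets. This suggests embedding that family, ordered by inclusion, in the lattice of coalitions. The example of Section~\ref{sec:example} rules out such an embedding. Its four sets include two maximal ones, whereas the four coalitions include only one. Theorem~\ref{thm:dimension} controls the total number of sets, and a further argument would be needed to control how many of them have the same size.

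\section{Conclusion}

Efficiency leaves at most $2^{m-1}$ possibilities for which objects $m$ agents will use, and some markets come within a factor of order $\sqrt m$ of this bound. The exponential growth rate in the problem of \citet{HJK} is therefore $2$. When the sets reached by all coalitions are counted together, the maximum is exactly $2^m$, and it is attained by a market with no competition at all.

Two questions follow. One is whether the central binomial coefficient is the exact value of $f(m)$. The other is whether the probabilities of random serial dictatorship can be computed in time $2^m m^{O(1)}$, matching the time needed to list the sets it can use.

\section*{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:equiv}}\label{app:equiv}

Let $\mu$ be the outcome of a serial dictatorship for $R$, and let $\nu\ne\mu$ be another matching for $R$. Consider the first mover $i$ with $\nu(i)\neq\mu(i)$. The object $\nu(i)$ was available at her turn, so she strictly prefers $\mu(i)$. Hence $\mu$ is Pareto efficient. A Pareto efficient matching is non-wasteful, since otherwise one agent could improve by moving to an unused object.

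It remains to show that a set $S$ used by a non-wasteful matching for $R$ is used by a serial dictatorship for $R$. Among the non-wasteful matchings for $R$ that use $S$, choose $\mu$ to minimize the sum of the ranks that agents give their objects. Say that $i$ envies $i'$ if $i$ prefers $\mu(i')$ to $\mu(i)$. This relation has no cycle. Indeed, trading along a cycle would lower the sum of ranks, while leaving the matching non-wasteful and its set unchanged.

We can thus order $R$ so that each agent follows everyone she envies. Run serial dictatorship in this order, and suppose that all agents before $i$ have chosen as in $\mu$. By non-wastefulness, every object that $i$ prefers to $\mu(i)$ is held under $\mu$ by an agent she envies, and so has already been taken. Since $\mu(i)$ is still available, she chooses it. By induction, the outcome is $\mu$. \qed

\section{Proof of Theorem~\ref{thm:dimension}}\label{app:dimension}

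Let $\G:=\bigcup_{d\in\Delta}\F(d)$. For each $S\in\G$, use Lemma~\ref{lem:equiv} to fix one serial dictatorship that uses $S$ and whose coalition has a composition $d(S)\in\Delta$. Define $p_S$ by \eqref{eq:p}, with $p_\emptyset=1$.

The degree of $p_S$ in $t_j$ is $d_j(S)$. Every monomial $t_1^{c_1}\cdots t_r^{c_r}$ of $p_S$ therefore satisfies $c\le d(S)$, and so $c\in\Delta$. Thus all the polynomials $p_S$ lie in a real vector space of dimension $|\Delta|$.

We claim that they are linearly independent. Suppose that $\sum_{S\in\G}\lambda_Sp_S=0$ with some coefficient nonzero. Among the sets with nonzero coefficient, choose a set $T$ of smallest size. If $S\neq T$ and $\lambda_S\neq0$, then $|S|\ge|T|$, so $S\not\subseteq T$. By \eqref{eq:detect}, $p_S(e(T))=0$. Evaluating the relation at $e(T)$ therefore gives $\lambda_Tp_T(e(T))=0$. But $\lambda_T\neq0$ by the choice of $T$, and $p_T(e(T))\neq0$ by \eqref{eq:detect}. This contradiction proves the claim, and hence $|\G|\le|\Delta|$.

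Finally, suppose the sets of $m_j$ favorite objects of the types are pairwise disjoint. Then every serial dictatorship with composition $d$ uses exactly the $d_j$ favorite objects of each type $j$. Different compositions give different sets, so $|\G|=|\Delta|$. \qed

\section{Proof of Theorem~\ref{thm:growth}}\label{app:growth}

\subsection{The upper bound in part (a)}

For each $S\in\F(I)$, fix a serial dictatorship for $I$ that uses $S$, with movers of types $j_1,\dots,j_m$ selecting $o_1,\dots,o_m$. Omit the factors belonging to type 1, and define
\[
q_S(t):=\prod_{s:\,j_s\neq1}(t_{j_s}-o_s).
\]
This polynomial does not involve $t_1$, and it has degree $m_j$ in $t_j$ for each $j\ge2$. So all the $q_S$ lie in a space of dimension $\prod_{j\ge2}(m_j+1)$, and it suffices to prove that they are linearly independent.

Suppose that $\sum_{S\in\F(I)}\lambda_Sq_S=0$ with some coefficient nonzero. Among the sets with nonzero coefficient, choose $T$ so that type 1 ranks $e_1(T)$ as low as possible. Let $S\neq T$ have $\lambda_S\neq0$. Since $|S|=|T|=m$, we have $S\not\subseteq T$. Let $s$ be the index supplied by Lemma~\ref{lem:pointer}(b) for the serial dictatorship fixed for $S$.

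If $j_s=1$, then type 1 strictly prefers $e_1(T)$ to $e_1(S)$, contrary to the choice of $T$. Hence $j_s\neq1$. The factor $t_{j_s}-o_s$ therefore occurs in $q_S$, and it vanishes at $e(T)$. Evaluating the relation at $e(T)$ gives $\lambda_Tq_T(e(T))=0$. This is impossible, because $q_T(e(T))\neq0$ by Lemma~\ref{lem:pointer}(a).

\subsection{The lower bounds in part (a)}

Fix $k\in\{0,\dots,m\}$. Let every ranking begin with the same $m-k$ common objects, in the same order. For each type $j$, follow these with $m_j$ further objects, using disjoint sets of objects for different types. Add one more object, and complete the rankings arbitrarily.

In any serial dictatorship for $I$, the first $m-k$ movers take the common objects. If the last $k$ movers have composition $d$, then those of type $j$ take the first $d_j$ objects designated for that type. Every composition with $\sum_jd_j=k$ can occur, and different compositions give different sets. Hence
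\begin{equation}\label{eq:pool}
|\F(I)|=\#\Big\{d\in\mathbb Z^r:\ 0\le d_j\le m_j\text{ for all }j,\ \sum_jd_j=k\Big\}.
\end{equation}
This is the coefficient of $x^k$ in $\prod_j(1+x+\dots+x^{m_j})$. Maximizing over $k$ gives $f(m_1,\dots,m_r)\ge N(m_1,\dots,m_r)$.

To bound $N$ from below, let $X=X_1+\dots+X_r$, where the $X_j$ are independent and $X_j$ is uniform on $\{0,\dots,m_j\}$. The variance of $X$ is
\[
\sigma^2=\sum_j\frac{m_j(m_j+2)}{12}\le\frac{r(m_1+1)^2}{12}.
\]
By Chebyshev's inequality, $X$ lies within $2\sigma$ of its mean with probability at least $3/4$. Since $\sqrt r\,(m_1+1)\ge2$, the number of integers in that range is at most
\[
4\sigma+1\le\Big(\frac2{\sqrt3}+\frac12\Big)\sqrt r\,(m_1+1)\le2\sqrt r\,(m_1+1).
\]
Some value $k$ thus has probability at least $3/(8\sqrt r\,(m_1+1))$, which exceeds $1/(3\sqrt r\,(m_1+1))$. Multiplying by $\prod_{j=1}^r(m_j+1)$ gives the first inequality of part (a).

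\subsection{Parts (b) and (c)}

Suppose $m_1\ge m/2$, and take $k=m_1$ in \eqref{eq:pool}. Every choice of $d_2,\dots,d_r$ satisfies $\sum_{j\ge2}d_j\le m-m_1\le m_1$, and so determines an admissible value $d_1=m_1-\sum_{j\ge2}d_j$. The market then has $\prod_{j\ge2}(m_j+1)$ reachable sets, which equals the upper bound. This proves part (b).

For part (c), take $r=m$ and $m_1=\dots=m_r=1$ in part (a). Then $N=\binom m{\lfloor m/2\rfloor}$, and the upper bound is $2^{m-1}$. The limit follows from $\binom m{\lfloor m/2\rfloor}\ge2^m/(m+1)$. \qed

\section{Proof of Proposition~\ref{prop:algorithms}}\label{app:algorithms}

Treat each agent as a separate type. At most $m^2$ objects appear in the input, so a set of objects can be stored and compared in polynomial time.

For part (a), let $\G_k:=\bigcup_{|R|=k}\F(R)$. Then $\G_0=\{\emptyset\}$ and $\G_m=\F(I)$. Removing the last mover of a serial dictatorship shows that every member of $\G_{k+1}$ has the form $S\cup\{e_i(S)\}$ for some $S\in\G_k$ and $i\in I$. This gives at most $m|\G_k|$ candidates for $\G_{k+1}$.

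By the non-wastefulness criterion in Lemma~\ref{lem:equiv}, a candidate $T$ belongs to $\G_{k+1}$ if and only if its objects can be given to distinct agents so that each recipient's object, and every object she prefers to it, lies in $T$. This is a bipartite matching problem, which can be solved in polynomial time. We test each candidate and remove duplicates by sorting. By Corollary~\ref{cor:coalitions}, $\sum_k|\G_k|\le2^m$, so the total time is $2^mm^{O(1)}$.

For part (b), let $w(R,S)$ be the number of orders of $R$ whose serial dictatorship uses $S$. It is positive exactly when $S\in\F(R)$. Applying Theorem~\ref{thm:growth}(c) to each nonempty coalition, the number of such pairs $(R,S)$ is at most
\[
1+\sum_{k=1}^m\binom mk2^{k-1}=\frac{3^m+1}2 .
\]
Start from $w(\emptyset,\emptyset)=1$, and process the pairs with positive weight in increasing order of $|R|$. For each such pair and each $i\notin R$, add $w(R,S)$ to $w(R\cup\{i\},S\cup\{e_i(S)\})$. This computes all the positive weights, each of which is an integer of at most $m!$.

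Finally, classify the orders of $I$ by the set $R$ of agents who precede $i$ and the set $S$ of objects they take. The remaining agents can follow $i$ in $(m-|R|-1)!$ orders. Hence
\[
\Pr\{i\text{ receives }o\}=\frac1{m!}\sum_{(R,S):\ i\notin R,\ e_i(S)=o}w(R,S)\,(m-|R|-1)! .
\]
All of these sums can be evaluated in time $3^mm^{O(1)}$. \qed

\end{document}
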